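\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\newenvironment{proof}[1][Proof]{\par\addvspace{0.3cm}\noindent{\bf #1.}}
{\nopagebreak\mbox{} $\blacksquare$\par\addvspace{0.3cm}}

\def\vk{\varkappa}
\def\om{\omega}
\def\ve{\varepsilon}
\def\z{\zeta}
\def\wt{\widetilde}
\def\ov{\overline}
\def\M{{\cal M}}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ee}[Tm]{Example}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Pn}[Tm]{Proposition}

\title{Sine--Gordon theory in a quarter-plane:\\
periodic boundary values and exact growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Goursat problem in the quarter-plane is studied for the sine-Gordon and
complex sine-Gordon equations with an arbitrary locally square-integrable
initial potential. The long-time behavior is classified for all periodic
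boundary values. Apart from a degenerate case, which is impossible for
continuous data, either a periodic solution attracts all solutions, or all
solutions with at most one exception are unbounded. The local energy of these
unbounded solutions is asymptotic to a constant times $\eta^{2/(k+1)}$. The
integer $k$ and the constant are determined, and every $k\geq 1$ occurs. For
general boundary values with a positive upper mean it is proved that at most
one solution has sublinear local energy.
\end{abstract}

\noindent MSC(2020) 35Q51, 35B40, 37K15, 34B20, 31A05.

\vspace{0.3cm}
\noindent Keywords: {\it sine-Gordon equation, complex sine-Gordon equation,
Goursat problem, Weyl function, monodromy matrix, unbounded solution,
subharmonic function.}

\section{Introduction}
Sine-Gordon equations with data on the characteristics describe optical pulses
in two-level media and transient stimulated Raman scattering (see
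\cite{FM, LM, Man}). We deal with the {\it sine-Gordon equation} (SGE)
\begin{equation}\label{sge}
\psi_{\xi\eta}=2\sin 2\psi,\qquad \psi(\xi,0)=h_1(\xi),\quad
\psi(0,\eta)=h_2(\eta),
\end{equation}
which is integrable by \cite{AKNS}, and with the {\it complex sine-Gordon
equation} (CSGE) of \cite{LR, Pol}:
\begin{equation}\label{csge}
\begin{gathered}
\psi_{\xi\eta}+\frac{4\cos\psi}{\sin^3\psi}\chi_\xi\chi_\eta=2\sin2\psi,\qquad
\chi_{\xi\eta}=\frac{2(\psi_\xi\chi_\eta+\psi_\eta\chi_\xi)}{\sin2\psi},\\
\theta_\xi+2\gamma=2\chi_\xi\cot^2\psi,\qquad
\theta_\eta=-2\chi_\eta\cot^2\psi .
\end{gathered}
\end{equation}
The functions $\psi,\chi,\theta$ and the constant $\gamma$ are real, and the
domain is the quarter-plane ${\cal D}=\{\xi\geq0,\ \eta\geq0\}$.

A.~Sakhnovich \cite{Sa92, Sa} derived the evolution of the Weyl function for
these problems and applied it to existence, uniqueness, and boundedness of
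solutions (see also \cite[Ch.~6]{SSR} and the review \cite{Sa16}). In the
quarter-plane he obtained two results for SGE. Under a condition which implies
$\cos2h_2\geq\ve>0$, the initial value of a solution with bounded $\psi_\xi$ is
determined by $h_2$ \cite[Corollary 4.9]{Sa}. If $h_2\equiv0$,
$h_1\not\equiv0$, and $h_1',h_1'',h_1'''\in L^1$, then $\psi_\xi$ is unbounded
in $\cal D$ \cite[Proposition 4.11]{Sa}. The latter proof is by contradiction
and gives neither the place nor the rate of growth.

Detailed asymptotics are known for special boundary values. Constant ones were
treated in \cite{Man} and, by Riemann--Hilbert methods, in \cite{KM, LM} (see
also \cite{FM, Kar}). In particular, a train of growing pulses is constructed
in \cite{KM} for the analogue of $h_2\equiv0$, assuming that the reflection
coefficient decays like a power. Boundary values which consist of a single
harmonic were studied, for the Raman model and decaying initial data, in
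\cite{AM, KK, MK}.

Here we consider {\it all} periodic boundary values and {\it all} locally
square-integrable initial potentials. The main result, Theorem \ref{main},
says which solutions grow and how fast. For SGE the growing solutions satisfy
\[
\int_0^X\psi_\xi(\xi,\eta)^2d\xi\sim C(X)\,\eta^{2/(k+1)},\qquad
\eta\to\infty,
\]
where $k$ is the order of the first nontrivial Taylor coefficient of a
monodromy matrix. Each of the exponents $1,\frac23,\frac12,\frac25,\dots$
occurs. The factor $C(X)$ is explicit for $k=1,2$. For $k\geq3$ it is explicit
up to a universal number $c_k$, which we characterize but do not evaluate. For
instance, if $h_2(\eta)=\eta$, then the integral is asymptotic to
$\frac32(2X\eta^2)^{1/3}$ for every initial value. The case $h_2\equiv0$ gives
\cite[Proposition 4.11]{Sa} with the linear rate which one expects from
\cite{Man}. As far as we know, the classification and the laws for $k\geq2$
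are new. Unlike \cite{KM, MK}, we describe the local energy and not the
pointwise behavior.

For $k\geq2$ we rescale the logarithms of the norms of three solutions of the
auxiliary systems. This device is borrowed from the approach of Eremenko and
Sodin to value distribution (see \cite{Er}). The limit solves a free boundary
problem, which has only one solution.

Section \ref{Prel} contains the auxiliary systems, facts on subharmonic
functions, and an estimate for the inverse problem. In Section \ref{Evol} we
extend the uniqueness contained in \cite[Corollary 4.9]{Sa} to CSGE, to a
condition on the mean, and to solutions of sublinear energy. Periodic boundary
values are the subject of Section \ref{Per}.

We write $\Pi$ for the open right half-plane, $e_1,e_2$ for the standard basis
of ${\mathbb C}^2$, and $a\wedge b$ for the determinant with columns $a,b$.
Norms of vectors are Euclidean and norms of matrices are operator norms.
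Positive constants, which may change from line to line, are denoted by $C$.

\section{Preliminaries}\label{Prel}
\subsection{Zero curvature equations}
Put
\[
j=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad
V=\begin{bmatrix}0&v\\-\ov v&0\end{bmatrix},\quad
S=\begin{bmatrix}N&p\\ \ov p&-N\end{bmatrix},\quad
N=\ov N,\quad N^2+|p|^2=1.
\]
The equation $G_\eta-F_\xi+[G,F]=0$, where
\[
G=\frac{\z}{2}j+V,\qquad F=2\mu S,\qquad \mu:=1/\z,
\]
means that $V_\eta=[S,j]$ and $S_\xi=[V,S]$, that is,
\begin{equation}\label{sys}
v_\eta=-2p,\qquad p_\xi=-2vN,\qquad N_\xi=2\Re(v\ov p).
\end{equation}
SGE is the real case $v=-\psi_\xi$, $p=\sin2\psi$, $N=\cos2\psi$, and then
$\z=2iz$ in the notation of \cite{Sa}. A solution of CSGE with
$\sin2\psi\ne0$ gives the solution
\[
v=(2\chi_\xi\cot\psi-i\psi_\xi)e^{i(\theta-2\chi+2\gamma\xi)},\quad
p=ie^{i(\theta-2\chi+2\gamma\xi)}\sin2\psi,\quad N=\cos2\psi
\]
of \eqref{sys}; this is the pair of \cite[Section 2.1]{Sa} after the gauge
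transformation $e^{i\gamma\xi j}$. We therefore work with \eqref{sys}, which is
the form of CSGE free of coordinate singularities. The data are
\begin{equation}\label{data}
v(\xi,0)=v_0(\xi),\qquad S(0,\eta)=S_0(\eta),
\end{equation}
where $v_0\in L^2(0,X)$ for all $X$ and $S_0$ is measurable. By a solution we
mean a function $v$, continuous in $\eta$ with values in each $L^2(0,X)$, such
that
\begin{equation}\label{int}
v=v_0-2\int_0^\eta p\,dt,\qquad S=US_0U^*,\qquad U_\xi=VU,\quad U(0,\eta)=I_2.
\end{equation}
Define $w(\xi,\eta,\z)$ and $R(\xi,\eta,\z)$ by
\[
w_\xi=Gw,\quad w|_{\xi=0}=I_2;\qquad R_\eta=FR,\quad R|_{\eta=0}=I_2 .
\]
The argument $\z$ is often omitted. We have $\det w=\det R=1$ and, since
$V^*=-V$,
\begin{equation}\label{bd}
\|w^{\pm1}\|\leq e^{\xi|\Re\z|/2},\qquad \|R^{\pm1}\|\leq e^{2\eta|\Re\mu|}.
\end{equation}
In particular, $w$ and $R$ are unitary for imaginary $\z$. The {\it local
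energy} $E$ and the flux $\Gamma$ are
\[
E(X,\eta)=\int_0^X|v(\xi,\eta)|^2d\xi,\qquad
\Gamma(\xi,\eta)=\int_0^\eta N(\xi,t)dt .
\]

\begin{Pn}\label{ex}
Problem \eqref{sys}, \eqref{data} has a unique solution in $\cal D$. Its
restriction to $\xi\leq X$ depends only on $S_0$ and $v_0|_{[0,X]}$. Moreover,
\begin{align}
&E(X,\eta)=E(X,0)+2\Gamma(0,\eta)-2\Gamma(X,\eta),\label{en}\\
&\Psi(\xi,\eta):=w(\xi,\eta)R(0,\eta)=R(\xi,\eta)w(\xi,0).\label{fac}
\end{align}
\end{Pn}
\begin{proof}
The matrix $U$ is unitary, and for two potentials we have
$\|U-\wt U\|\leq\|v-\wt v\|_{L^1(0,X)}$ on $[0,X]$. Thus $v\mapsto p$ is
globally Lipschitz in $L^2(0,X)$, uniformly in $\eta$, and Picard's method
applies to \eqref{int}. Integration of $(|v|^2)_\eta=-2N_\xi$ gives \eqref{en}.
Since $\|S_\xi\|\leq2|v_0|+4\eta$, the function $R$ is absolutely continuous in
$\xi$, and $R_\eta=FR$ may be differentiated for almost all $\xi$. By the zero
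curvature equation, $Z=R_\xi-G(\xi,\eta)R+RG(\xi,0)$ satisfies $Z_\eta=FZ$ and
$Z|_{\eta=0}=0$. Hence $Z=0$, and both sides of \eqref{fac} solve the same
initial value problem in $\xi$.
\end{proof}

\begin{Rk}
Thus the decay in \cite[Theorem 4.6]{Sa} is not needed for existence, and the
boundedness in \cite[Corollary 3.2]{Sa} is not needed for uniqueness. This
argument is standard $($cf.\ \cite[Theorem 1]{LM}$)$. Formula \eqref{fac} goes
back to L.~Sakhnovich; see \cite[Theorem 6.1]{SSR}.
\end{Rk}

\subsection{Subharmonic functions}
For a function $f$ on the half-circle of radius $r$ in $\Pi$ put
\[
m_r[f]=\frac{2r}{\pi}\int_{-\pi/2}^{\pi/2}f(re^{i\phi})\cos\phi\,d\phi .
\]
We use the following known facts.

(A) Let $f$ be subharmonic near the set $\{\Re\z\geq0,\ |\z|\geq r\}$, bounded
above on this set, and nonpositive on its part on the imaginary axis. Then
$\limsup_{\z\to+\infty}\z f(\z)\leq m_r[f]$. This Carleman type inequality
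follows if one majorizes $f$ by the Poisson integral, for $|\z|>r$, of its
values on the half-circle, continued oddly across the imaginary axis.

(B) Let $Q\not\equiv0$ be holomorphic with $|Q|\leq1$ in $\Pi$. Then
$r^{-2}m_r[\log|Q|]$ has a finite limit $-s\leq0$ as $r\to\infty$, and
$|Q(\z)|\leq e^{-s\Re\z}$ \cite[Theorems 9, 10]{dB}.

(C) Put $\|f\|_\sigma^2=\frac1{2\pi}\int_{\mathbb R}|f(\sigma+it)|^2dt$. If $f$
is holomorphic and $e^{s\z}f$ is bounded for $\Re\z\geq\sigma_0$, then Poisson's
formula gives $\|f\|_\sigma\leq e^{-s(\sigma-\sigma_0)}\|f\|_{\sigma_0}$ for
$\sigma\geq\sigma_0$.

(D) A locally uniformly bounded sequence of subharmonic functions has a
subsequence $f^{(n)}$ which tends to a subharmonic function $f$ almost
everywhere and satisfies $\limsup f^{(n)}\leq f$ everywhere
\cite[Theorem 4.1.9]{Ho}.

The last fact is deeper (see also \cite[Theorem 8]{Er} for this formulation).
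\begin{Tm}\label{EFS}{\rm\cite{EFS}}
Let finitely many subharmonic functions be given in a plane domain. If the
pointwise minimum of every two of them is subharmonic, then so is the pointwise
minimum of all of them.
\end{Tm}

\subsection{Weyl function and inverse problem}
Fix $X>0$ and put
\[
y(\xi,\eta)=e^{-\z X/2}w(\xi,\eta)w(X,\eta)^{-1}e_2\quad(0\leq\xi\leq X),
\qquad d(\eta)=y_2(0,\eta).
\]
These functions are entire in $\z$. The quotient $y_1(0,\eta)/d(\eta)$ is the
Weyl function of the potential $v(\cdot,\eta)$ cut off at $X$. In this
subsection $\eta$ is fixed and suppressed, and $E=E(X,\eta)$.

Let $\z\in\Pi$. The vector $u=e^{\z\xi/2}y$ satisfies
\begin{equation}\label{u}
u_1(\xi)=-\int_\xi^Xe^{-\z(s-\xi)}vu_2\,ds,\qquad
u_2(\xi)=1+\int_\xi^X\ov vu_1\,ds .
\end{equation}
As $(\|u\|^2)_\xi=2\Re\z\,|u_1|^2$, we have $\|u\|\leq1$. Then \eqref{u} and
Young's inequality give
\begin{equation}\label{y}
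\|y(\xi)\|\leq e^{-\xi\Re\z/2},\qquad |u_1|^2\leq E/\Re\z,\qquad
|u_2-1|\leq E/\Re\z .
\end{equation}
Consequently $\z u_1\to-v$ in $L^2(0,X)$ and $\z\log|d|\to-E$ as
$\z\to+\infty$. Also $\z\log\|R(X,\eta)e_2\|\to-2\Gamma(X,\eta)$. From (A) we
obtain, for all $r>0$,
\begin{equation}\label{car}
-E(X,\eta)\leq m_r\big[\log|d(\eta)|\big],\qquad
-2\Gamma(X,\eta)\leq m_r\big[\log\|R(X,\eta)e_2\|\big].
\end{equation}

Objects which belong to a second potential $\wt v$ are marked by a tilde.
\begin{Pn}\label{stab}
Let $E,\wt E\leq K$, and put $W=y(0)\wedge\wt y(0)$, $\Delta=v-\wt v$. There is
$\sigma_0=\sigma_0(K,X)$ such that for $\sigma\geq\sigma_0$
\[
\tfrac12\|e^{-\sigma\xi}\Delta\|_{L^2(0,X)}\leq\|W\|_\sigma\leq
\tfrac32\|e^{-\sigma\xi}\Delta\|_{L^2(0,X)} .
\]
\end{Pn}
\begin{proof}
We differentiate $y\wedge\wt y$, which vanishes at $X$, and find
\[
W=-\int_0^Xe^{-\z\xi}\big(\Delta u_2\wt u_2+\ov\Delta u_1\wt u_1\big)d\xi .
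\]
Let $\Re\z=\sigma\geq2K$ and $A(\z)=\|u_1\|_{L^2(0,X)}$. Let $A_0(\z)$ be the
same norm of $\int_\xi^Xe^{-\z(s-\xi)}v\,ds$. By \eqref{u} we have
$|u_2-1|\leq\sqrt KA$ and $A\leq A_0+KA/\sigma$. So $A\leq2A_0$, and
Plancherel's theorem yields $\|A\|_\sigma^2\leq2K/\sigma$. Since
$\|u\|,\|\wt u\|\leq1$,
\[
\Big|W+\int_0^Xe^{-\z\xi}\Delta\,d\xi\Big|\leq
(1+\sqrt{KX})(A+\wt A)\|e^{-\sigma\xi}\Delta\|_{L^2(0,X)} .
\]
One more application of Plancherel's theorem completes the proof.
\end{proof}

Denote by $\xi_0(v,\wt v)\in[0,\infty]$ the largest $s$ such that $v=\wt v$
almost everywhere on $(0,s)$. The next statement is a form of the local
Borg--Marchenko theorem (cf.\ \cite{Sa06} for locally bounded potentials).
\begin{Cy}\label{BM}
If $\xi_0=\xi_0(v,\wt v)<X$, then $Q=e^{\z\xi_0}W$ satisfies $|Q|\leq1$ in
$\Pi$, and $m_r[\log|Q|]=o(r^2)$ as $r\to\infty$.
\end{Cy}
\begin{proof}
We have $W=y(\xi_0)\wedge\wt y(\xi_0)$, so $|Q|\leq1$ by \eqref{y}. Proposition
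\ref{stab} shows that $Q\not\equiv0$. Take $s$ from (B). By (C) and Proposition
\ref{stab}, $\|e^{-\sigma\xi}\Delta\|_{L^2(0,X)}\leq Ce^{-(\xi_0+s)\sigma}$ for
all large $\sigma$. Hence $\Delta=0$ on $(0,\min\{X,\xi_0+s\})$, and so $s=0$.
\end{proof}

\section{CSGE: evolution of the Weyl function and uniqueness of the slowly
growing solution}\label{Evol}
In this section $S_0$ need not be periodic. By \eqref{en} every solution
satisfies $E(X,\eta)\leq E(X,0)+4\eta$.

\begin{Tm}\label{uniq}
Assume that
\begin{equation}\label{mean}
\limsup_{\eta\to\infty}\frac1\eta\int_0^\eta N(0,t)dt>0 .
\end{equation}
Let $v$ and $\wt v$ be solutions with the boundary value $S_0$, such that
$E(X,\eta)+\wt E(X,\eta)=o(\eta)$ for some $X$. Then $v=\wt v$ for $\xi\leq X$.
In particular, at most one solution is bounded in $\cal D$.
\end{Tm}
For SGE, condition \eqref{mean} says that $\cos2h_2$ has a positive upper mean.
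The proof rests on two relations, which are used in Section \ref{Per} too. For
$\z\in\Pi$ put
\begin{gather*}
a_0=y(0,0),\qquad Y(\xi,\eta)=\Psi(\xi,\eta)a_0=R(\xi,\eta)y(\xi,0),\\
b(\eta)=Y_2(0,\eta),\qquad \ell(\xi,\eta)=\log\|Y(\xi,\eta)\|+\xi\Re\z/2 .
\end{gather*}

\begin{Pn}
For $\xi\leq X$ we have
\begin{equation}\label{ev}
d(\eta)Y(\xi,\eta)=b(\eta)y(\xi,\eta)+e^{-\z X}R_{12}(X,\eta)w(\xi,\eta)e_1 .
\end{equation}
The function $\ell$ does not decrease in $\xi$, and for $X'\leq X$
\begin{multline}\label{av}
\int_0^{X'}\Big|\frac{\ell(\xi,\eta)-\ell(\xi,0)}{2\Re\mu}
+\Gamma(\xi,\eta)\Big|d\xi\\
\leq2\Big(\frac{X'\eta}{\Re\z}\int_0^\eta\big(\ell(X',t)-\ell(0,t)\big)dt
\Big)^{1/2}.
\end{multline}
\end{Pn}
\begin{proof}
Both sides of \eqref{ev} solve the auxiliary system in $\xi$. At $\xi=0$ their
second entries agree. The first entries agree because $Y\wedge y$ does not
depend on $\xi$ and equals $e^{-\z X}R_{12}(X,\eta)$ at $\xi=X$.

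Put $\rho=|Y_1|/\|Y\|$. Then $\ell_\xi=\rho^2\Re\z$ and
\[
\Big|\frac{\ell_\eta}{2\Re\mu}+N\Big|=\Big|\frac{Y^*SY}{\|Y\|^2}+N\Big|
\leq2|N|\rho^2+2|p|\rho\sqrt{1-\rho^2}\leq2\rho .
\]
Integration and the Cauchy--Schwarz inequality give \eqref{av}.
\end{proof}
At $\xi=0$, formula \eqref{ev} is the linear-fractional evolution law of
\cite[Theorem 3.1]{Sa}, written for a finite interval with an exact remainder.

\begin{proof}[Proof of Theorem \ref{uniq}]
Suppose that $\xi_0=\xi_0(v_0,\wt v_0)<X$. Choose $X'\in(\xi_0,X)$ and $K>0$
with $K^2(X-X')\geq8$. Let $\eta\to\infty$ along a sequence on which
$\Gamma(0,\eta)\geq\ve\eta$, $\ve>0$, and consider
\[
r=K\sqrt\eta,\qquad \z=re^{i\phi},\qquad|\phi|\leq\pi/3,\qquad0\leq t\leq\eta .
\]
By \eqref{bd} we have $\|R(\xi,t)^{\pm1}\|\leq e^{2r/K^2}$. By \eqref{y},
$\ell(\xi,0)\to0$ uniformly, and so $2e^{\ell(0,t)}\geq e^{-2r/K^2}$ for large
$\eta$. Now \eqref{ev} at $\xi=X'$ gives
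\[
|d(t)|e^{\ell(X',t)}\leq e^{\ell(0,t)}+e^{2r/K^2-(X-X')r/2}\leq3e^{\ell(0,t)},
\]
that is,
\begin{equation}\label{osc}
0\leq\ell(X',t)-\ell(0,t)\leq\log3-\log|d(t)| .
\end{equation}
Recall that $|d|\leq1$. By \eqref{car},
\[
\int_{-\pi/3}^{\pi/3}\big|\log|d(t)|\big|\,d\phi\leq\pi E(X,t)/r=o(r)
\]
uniformly in $t\leq\eta$. Together with Corollary \ref{BM} this allows us to
choose $\phi=\phi(\eta)$ so that the five nonpositive quantities
\[
\log|d(\eta)|,\quad\log|\wt d(\eta)|,\quad
\frac1\eta\int_0^\eta\log|d|\,dt,\quad
\frac1\eta\int_0^\eta\log|\wt d|\,dt,\quad
\log|e^{\z\xi_0}a_0\wedge\wt a_0|
\]
are all $o(r)$.

For this $\z$, inequality \eqref{osc} shows that the right-hand side of
\eqref{av} is $o(\eta)$ and that $\ell(\xi,\eta)=\ell(\xi_0,\eta)+o(r)$ on
$[0,X']$. By \eqref{en} we have $\Gamma(\xi,\eta)=\Gamma(0,\eta)+o(\eta)$
there. Since $1\leq2r\Re\mu\leq2$, it follows that
\[
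\ell(\xi_0,\eta)=-2\Gamma(0,\eta)\Re\mu+o(r)\leq-\ve r/K^2+o(r).
\]
The same is true of $\wt\ell$. But $\Psi(\xi_0,\eta)=\wt\Psi(\xi_0,\eta)$, so
$a_0\wedge\wt a_0=Y\wedge\wt Y$ at $(\xi_0,\eta)$ and
\[
\log|e^{\z\xi_0}a_0\wedge\wt a_0|\leq\ell(\xi_0,\eta)+\wt\ell(\xi_0,\eta)
\leq-2\ve r/K^2+o(r).
\]
This contradicts the choice of $\phi$. Hence $v_0=\wt v_0$ on $[0,X]$, and
Proposition \ref{ex} applies.
\end{proof}

\section{Periodic boundary values}\label{Per}
\subsection{Classification theorem and construction of the periodic solution}
Let $S_0(\eta+T)=S_0(\eta)$. The monodromy matrix $\M(\mu)=R(0,T,1/\mu)$ is
the entire function
\[
\M(\mu)=I_2+\sum_{n\geq1}(2\mu)^n\int_{T>t_1>\dots>t_n>0}
S_0(t_1)\cdots S_0(t_n)\,dt_1\cdots dt_n .
\]
\begin{Dn}
Let $\M\not\equiv I_2$. The order $k\geq1$ of $S_0$, the matrix $H\neq0$, and
the number $\vk$ are defined by
\[
\M(\mu)=I_2+i^{k-1}TH\mu^k+O(\mu^{k+1}),\qquad\vk=\|H\| .
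\]
We call $S_0$ absorbing if $k=1$ and $H=-\vk j$.
\end{Dn}
Since $\M(\mu)\in SU(2)$ for imaginary $\mu$, the matrix $H$ is Hermitian and
traceless. For $k=1$ it is twice the mean value of $S_0$.

\begin{Tm}\label{main}
Let $S_0$ be measurable and $T$-periodic, and let $v$ be the solution of
\eqref{sys}, \eqref{data} with an arbitrary locally square-integrable $v_0$.

$(i)$ If $\M\equiv I_2$, then $v$ is $T$-periodic in $\eta$. This case does not
occur for continuous $S_0$.

Assume further that $\M\not\equiv I_2$.

$(ii)$ If $H$ is diagonal, then there is a solution $v_*$ with the boundary
value $S_0$, which is $T$-periodic in $\eta$ and bounded in $\cal D$.

$(iii)$ If $S_0$ is absorbing, then
$\|v(\cdot,\eta)-v_*(\cdot,\eta)\|_{L^2(0,X)}\to0$ as $\eta\to\infty$ for every
$X$.

$(iv)$ Let $S_0$ be not absorbing. Put $\xi_0=\xi_0\big(v_0,v_*(\cdot,0)\big)$
if $H$ is diagonal, and $\xi_0=0$ otherwise. Then for every $X>\xi_0$
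\begin{align}
\lim_{\eta\to\infty}\frac{E(X,\eta)}{\eta}&=\vk+H_{11}>0&&(k=1),\label{k1}\\
\lim_{\eta\to\infty}\frac{E(X,\eta)}{(\vk\eta)^{2/(k+1)}}&=
c_k\Big(\frac{X-\xi_0}{2}\Big)^{\frac{k-1}{k+1}}&&(k\geq2).\label{k2}
\end{align}
The number $c_k>0$ depends only on $k$ and is given by \eqref{ck}. In
particular, $c_2=3/2$.
\end{Tm}

\begin{Cy}\label{unb}
In case $(iv)$ we have, for every $X>\xi_0$,
\[
\eta^{-1/(k+1)}\|v(\cdot,\eta)\|_{L^\infty(\xi_0,X)}\to\infty .
\]
There is exactly one solution bounded in $\cal D$ if $H$ is diagonal, and there
is none otherwise.
\end{Cy}
\begin{proof}
The square of the norm is at least
$\big(E(\xi_0+\ve,\eta)-E(\xi_0,\eta)\big)/\ve$ for small $\ve>0$, and
$E(\xi_0,\eta)$ is bounded. Apply $(iv)$ and let $\ve\to0$.
\end{proof}

We turn to the proof of the theorem.
\begin{proof}[Proof of $(i)$]
By \eqref{fac} the function $R(\xi,T)=w(\xi,T)w(\xi,0)^{-1}$ is entire in $\z$.
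It tends to $I_2$ at infinity, and so it equals $I_2$. Hence $v(\cdot,T)=v_0$,
and $v$ is periodic by uniqueness.

If $S_0$ is continuous, take a smooth $T$-periodic $B=B^*$ with
$\|B-S_0\|\leq1/2$. Then $S_0B+BS_0\geq I_2$. So at $\xi=0$ we have
$(R^*BR)_\eta>0$ for large $\mu>0$, which excludes $\M(\mu)=I_2$.
\end{proof}

Now let $\M\not\equiv I_2$. Near $\mu=0$ we write
$\log\M=i^{k-1}T\mu^kH(\mu)$. Here $H(\mu)$ is holomorphic, traceless, and
Hermitian for imaginary $\mu$, and $H(0)=H$. Put
$\vk(\mu)=\sqrt{-\det H(\mu)}$ with $\vk(0)=\vk$. Then
\[
\M=e^{T\om\Lambda},\qquad\om=i^{k-1}\mu^k\vk(\mu),\qquad
\Lambda=H(\mu)/\vk(\mu),\qquad\Lambda^2=I_2,
\]
and $\Re\om=0$ for imaginary $\mu$. Choose holomorphic vectors $a_\pm(\mu)$
with $\Lambda a_\pm=\pm a_\pm$ and $a_+\wedge a_-\neq0$. We fix a disk
$|\mu|\leq\delta$ on which all this holds and $\sinh T\om$ vanishes only at
$0$. From $R(0,\eta)=R(0,\eta-nT)\M^n$ we get, uniformly in this disk and in
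$\eta\geq0$,
\begin{equation}\label{fl}
R(0,\eta)a_\pm=e^{\pm\eta\om}\big(a_\pm+O(\mu)\big).
\end{equation}
The term $O(\mu)$ is absent if $\eta=nT$. By \eqref{bd}, \eqref{fac}, and
\eqref{fl},
\begin{equation}\label{Rb}
\log\|R(\xi,\eta)^{\pm1}\|\leq\xi|\Re\z|+\eta|\Re\om|+C\qquad(|\mu|\leq\delta).
\end{equation}

\begin{proof}[Proof of $(ii)$]
We use a stationary Lax equation, as in finite-gap theory \cite{Nov}. Let
$H=\epsilon\vk j$, $\epsilon=\pm1$. Denote by $\cal B$ the real Banach space of
matrix functions which are continuous for $|\mu|\leq\delta$, holomorphic
inside, and Hermitian for imaginary $\mu$. For
$L=j+\mu L_1+\dots\in\cal B$ we have $L_1^*=-L_1$. Let $V[L]$ be the
off-diagonal part of $L_1/2$, and consider
\begin{equation}\label{lax}
L_\xi=\Big[\frac{j}{2\mu}+V[L],\,L\Big],\qquad L|_{\xi=0}=\epsilon\Lambda .
\end{equation}
The right-hand side belongs to $\cal B$, vanishes at $\mu=0$, and is a
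continuous polynomial in $L$. So \eqref{lax} has a unique local solution in the
affine subspace $L|_{\mu=0}=j$. It has the form $L=\epsilon w\Lambda w^{-1}$,
where $w$ corresponds to the potential $V[L(\xi)]$. By \eqref{bd} we have
$\|L\|\leq Ce^{\xi/\delta}$ on $|\mu|=\delta$, and so the solution is global.

Let $v_*$ be the solution of \eqref{sys} with the initial potential $V[L(\xi)]$
and the boundary value $S_0$. For this solution put
\[
L(\xi,\eta)=\epsilon\Psi\Lambda\Psi^{-1}=R(\xi,\eta)L(\xi)R(\xi,\eta)^{-1}.
\]
The second expression shows that $L(\xi,\eta)\in\cal B$ and $L|_{\mu=0}=j$. The
first shows that $L_\xi=[G(\xi,\eta),L]$. Comparing the coefficients of $\mu^0$
we find $V(\xi,\eta)=V[L(\xi,\eta)]$. As $\M$ commutes with $\Lambda$, the
function $L(\cdot,T)$ solves \eqref{lax}. Hence $v_*(\cdot,T)=v_*(\cdot,0)$,
and $v_*$ is periodic. Now \eqref{fac} gives
\begin{equation}\label{mon}
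R(\xi,T)=w(\xi,0)\M w(\xi,0)^{-1}=\cosh(T\om)I_2+\epsilon\sinh(T\om)L(\xi).
\end{equation}
On $|\mu|=\delta$ the left-hand side is bounded by $e^{2T\delta}$ for all
$\xi$. So $L(\xi)$ is bounded in $\cal B$, and $v_*(\cdot,0)$ is bounded by
Cauchy's estimate. Since $|\partial_\eta v_*|\leq2$ and $v_*$ is periodic, it
is bounded in $\cal D$.
\end{proof}

It suffices to prove $(iv)$ for $\xi_0=0$. Indeed, if $0<\xi_0<\infty$, then
$v=v_*$ for $\xi\leq\xi_0$. By \eqref{mon}, $S(\xi_0,\cdot)$ is a periodic
boundary value with the same $k$ and $H$. As \eqref{lax} is autonomous, its
periodic solution is $v_*(\xi_0+\xi,\eta)$. Finally, $E(\xi_0,\eta)$ is
bounded.

\begin{Pn}\label{tr}
Let $\xi_0=0$ and $X>0$. As $r\to\infty$, the functions
$r^{-1}\log|a_0\wedge a_\pm|$, taken at $\z=r\tau$, tend to zero in measure on
compact sets of $\tau\in\Pi$.
\end{Pn}
\begin{proof}
By \eqref{y}, $a_0\to e_2$ as $\Re\z\to\infty$. So only an eigenvector which is
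proportional to $e_2$ at $\mu=0$ needs attention. In that case $H$ is diagonal.
Call this eigenvector $a$ and normalize its second entry to be $1$. We mark the
objects belonging to $v_*(\cdot,0)$ by an asterisk.

The vector $x=w_*(\xi)a$ satisfies $L(\xi)x=-x$, where $L=j+O(\mu)$. Hence
$x_1=O(\mu)x_2$, $x_2'=(-\z/2+O(\mu))x_2$, and
$\|x(X)\|\leq Ce^{-X\Re\z/2}$ for large $|\z|$. Therefore
$y_*(0)\wedge a=y_*(X)\wedge x(X)=O(e^{-X\Re\z})$. Now use the identity
\[
d_*\,(a_0\wedge a)=a_0\wedge y_*(0)+d(0)\,\big(y_*(0)\wedge a\big).
\]
Here $d_*\to1$, Corollary \ref{BM} applies to the first term on the right, and
the second term is exponentially small.
\end{proof}

\subsection{Boundary values of order one}
Let $k=1$. Decreasing $\delta$, we may assume that $\Re\om>0$ for $\Re\mu>0$.
The subharmonic function $\log\|R(\xi,\eta)\|-\eta\Re\om$ vanishes for
imaginary $\z$ and at infinity. On the half-circle $|\z|=1/\delta$ it is
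estimated by \eqref{Rb}. The maximum principle yields
\begin{equation}\label{R1}
\log\|R(\xi,\eta)\|\leq\eta\Re\om+C\qquad
(\xi\leq X,\ \eta\geq0,\ \z\in\Pi,\ |\z|\geq1/\delta).
\end{equation}
Note also that $2\Gamma(0,\eta)=H_{11}\eta+O(1)$.

\begin{proof}[Proof of \eqref{k1}]
Let $\xi_0=0$ and $r=\sqrt\eta$. By Proposition \ref{tr} there are points
$\z=\z(\eta)$ with $|\z-r|\leq r/2$ and $\log|a_0\wedge a_-|=o(r)$. Relations
\eqref{y} and \eqref{R1} give $\ell(\xi,t)\leq t\Re\om+C$. On the other hand,
by \eqref{bd} and \eqref{fl},
\[
|a_0\wedge a_-|\leq\|Y(\xi,t)\|\,\|\Psi(\xi,t)a_-\|\leq
Ce^{\ell(\xi,t)-t\Re\om}.
\]
Thus $\ell(\xi,t)=t\Re\om+o(r)$ uniformly for $\xi\leq X$, $t\leq\eta$. As
$\Re\om/\Re\mu\to\vk$, inequality \eqref{av} shows that
$\Gamma(\cdot,\eta)/\eta\to-\vk/2$ in $L^1(0,X)$. By \eqref{en},
$E(\cdot,\eta)/\eta\to\vk+H_{11}$ in $L^1(0,X)$. Since $X$ is arbitrary and $E$
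is monotone in its first argument, the convergence holds at each point of
$(0,\infty)$. The limit vanishes only if $H=-\vk j$.
\end{proof}

\begin{proof}[Proof of $(iii)$]
Apply (A) to $\log\|R(X,\eta)e_2\|-\eta\Re\om$ and use \eqref{R1}. We get
$-2\Gamma(X,\eta)\leq\vk\eta+C$. As $H_{11}=-\vk$, formula \eqref{en} shows
that $E(X,\eta)$ is bounded. Hence Proposition \ref{stab} applies to
$v(\cdot,\eta)$ and $\wt v=v_*(\cdot,\eta)$ with $\sigma_0$ independent of
$\eta$. Write $W(\eta)=y(0,\eta)\wedge\wt y(0,\eta)$.

In the absorbing case we may take $a_+(0)=e_2$. Then
$a_0=(1+o(1))a_++o(1)a_-$ as $\Re\z\to\infty$, and similarly for $\wt a_0$.
Increasing $\sigma_0$, we get from \eqref{fl} that
$|b|,|\wt b|\geq\frac12e^{\eta\Re\om}$ for $\Re\z\geq\sigma_0$, $\eta\geq0$. In
this half-plane \eqref{ev} at $\xi=0$ gives
\[
W(\eta)=Z(\eta)+e^{-\z X}\Big(\frac{d\,\wt R_{12}(X,\eta)}{\wt b}
-\frac{\wt d\,R_{12}(X,\eta)}{b}\Big),\qquad
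Z(\eta)=\frac{d\,\wt d}{b\,\wt b}\,W(0),
\]
where $b,\wt b,d,\wt d$ are taken at $\eta$. We have
$|Z(\eta)|\leq4e^{-2\eta\Re\om}|W(0)|$. So $\|Z(\eta)\|_\sigma\to0$ for each
$\sigma\geq\sigma_0$ by dominated convergence. The function $e^{\z X}(W-Z)$ is
bounded by \eqref{R1}, and $\|W-Z\|_{\sigma_0}\leq C$ uniformly in $\eta$. By
(C), $\|W-Z\|_\sigma\leq Ce^{-\sigma X}$. For $X'<X$ Proposition \ref{stab} now
gives
\[
\limsup_{\eta\to\infty}\|v(\cdot,\eta)-v_*(\cdot,\eta)\|_{L^2(0,X')}\leq
Ce^{-\sigma(X-X')}.
\]
Let $\sigma\to\infty$ and recall that $X$ is arbitrary.
\end{proof}

\subsection{Higher orders and a free boundary problem}
Let $k\geq2$ and put
\[
q(\tau)=\Re\big(i^{k-1}\tau^{-k}\big)=|\tau|^{-k}\sin k(\pi/2-\arg\tau),
\qquad\tau\in\Pi .
\]
Below, $(l,m,n)$ stands for a permutation of the indices $(0,+,-)$.
\begin{Dn}
Continuous subharmonic functions $f_0,f_+,f_-$ in $\Pi$ form a $k$-triple if

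$(a)$ at each point their values are, in some order, $-u,u,u$ with $u\geq0$;

$(b)$ $f_\pm\mp q\to0$ as $\tau$ tends to any point of the imaginary axis, and
$f_0+\Re\tau\to0$ as $\tau\to\infty$.
\end{Dn}
Condition $(a)$ describes a map into three half-lines with a common end. Such
maps appear in segregation problems \cite{CTV}. The next proof uses the idea,
familiar for harmonic maps into trees \cite{GS}, that the distance between two
of them is subharmonic.

\begin{Pn}\label{trip}
There is at most one $k$-triple. For $k=2$ its first function is
$f_0=-\Re\big(\tau(1-\tau^{-2})^{3/2}\big)$, with the principal branch of the
power.
\end{Pn}
\begin{proof}
For two triples put $D=\max_l|f_l-\wt f_l|$. Take a point where $D>0$. We may
assume that $u\geq\wt u$ there, so that $f_l=-u<0$ for some $l$. By $(a)$ we
have $D=\wt f_l-f_l$ at this point. Near it, $\wt f_l-f_l=\wt f_l+f_m$ is a
subharmonic minorant of $D$. Hence $D$ is subharmonic. Condition $(a)$ also
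implies
\[
2f_0=|f_+-f_-|-f_+-f_-,\qquad|f_\pm+f_0|\leq2\max\{f_0,0\}.
\]
So, by $(b)$, $D$ tends to zero on the imaginary axis and at infinity. Thus
$D=0$.

Let $k=2$ and $P=\Re\big(\tau(1-\tau^{-2})^{3/2}\big)$. This function is
harmonic in $\Pi\setminus(0,1]$ and positive on $(1,\infty)$. It tends to zero
on $(0,1]$ and at the nonzero points of the imaginary axis. Put $f_0=-P$, and
\[
(f_+,f_-)=(|P|,P)\ \mbox{ for }\Im\tau\geq0,\qquad
(f_+,f_-)=(P,|P|)\ \mbox{ for }\Im\tau\leq0 .
\]
These functions are continuous, satisfy $(a)$, and are subharmonic off $(0,1]$.
For $|\tau|<1$ and $\pm\Im\tau>0$ we have $P=\mp P_1$, where
$P_1=\Re\big(i(1-\tau^2)^{3/2}\tau^{-2}\big)$. Near the interval $(0,1)$ the
harmonic function $P_1$ has the sign of $\Im\tau$. There $f_0=|P_1|$ and
$f_\pm=\pm P_1$ are subharmonic. The point $\tau=1$ is removable. Finally,
$P_1=q+o(1)$ at $0$, the function $q$ has the sign of $\Im\tau$, and
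\begin{equation}\label{c2}
f_0+\Re\tau=\tfrac32\Re(1/\tau)+O(|\tau|^{-3}),\qquad\tau\to\infty .
\end{equation}
This gives $(b)$.
\end{proof}
The existence of a $k$-triple for $k\geq3$ is obtained in the course of the
next proof.

\begin{proof}[Proof of \eqref{k2}]
Let $\xi_0=0$. As $|E_\eta|\leq4$, we may restrict $\eta$ to the multiples of
$T$. Then $\Gamma(0,\eta)=0$. It suffices to show that each sequence of such
$\eta\to\infty$ has a subsequence on which \eqref{k2} holds.

{\it Step 1. Rescaling.} Put
\[
r=(2\vk\eta/X)^{1/(k+1)},\qquad\nu=Xr/2=\vk\eta r^{-k},\qquad\z=r\tau .
\]
Then $X\Re\z/2=\nu\Re\tau$ and $\eta\Re\om=\nu(q+o(1))$. Here and in this step
$o(1)$ is uniform for $\tau$ away from $0$. Consider the vectors
$\Phi_l=\Psi(X,\eta)a_l$. By \eqref{fac},
\begin{equation}\label{Phi}
\Phi_0=e^{-\z X/2}R(X,\eta)e_2,\qquad\Phi_\pm=e^{\pm\eta\om}w(X,\eta)a_\pm .
\end{equation}
The functions $f_l^\eta(\tau)=\nu^{-1}\log\|\Phi_l\|$ and
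$g^\eta(\tau)=\nu^{-1}\log\|R(X,\eta)\|$ are subharmonic for
$|\tau|>1/(r\delta)$. From \eqref{bd}, \eqref{Rb}, and \eqref{Phi} we get in
$\Pi$
\[
|f^\eta_\pm\mp q|\leq\Re\tau+o(1),\qquad
|f_0^\eta+\Re\tau|\leq g^\eta\leq2\Re\tau+|q|+o(1).
\]
On $|\tau|=1$ we have $|q|\leq k\Re\tau$, and $g^\eta$ vanishes on the
imaginary axis and at infinity. So the maximum principle gives
$g^\eta\leq(k+2)\Re(1/\tau)+o(1)$ for $|\tau|\geq1$.

By (D) and Proposition \ref{tr} we can pass to a subsequence on which, almost
everywhere in $\Pi$,
\[
f_l^\eta\to f_l,\qquad\nu^{-1}\log|a_l\wedge a_m|\to0 .
\]
The functions $f_l$ are subharmonic, and $\limsup f_l^\eta\leq f_l$ everywhere.
A subharmonic function is the limit of its means over shrinking disks.
Therefore the inequalities below, which we obtain almost everywhere, hold
everywhere. The above bounds give
\begin{equation}\label{lim}
|f_\pm\mp q|\leq\Re\tau\ \mbox{ in }\Pi,\qquad
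|f_0+\Re\tau|\leq(k+2)\Re(1/\tau)\ \mbox{ for }|\tau|>1 .
\end{equation}
The identities $\Phi_l\wedge\Phi_m=a_l\wedge a_m$ and
\[
(a_+\wedge a_-)\Phi_0+(a_-\wedge a_0)\Phi_++(a_0\wedge a_+)\Phi_-=0
\]
give
\begin{equation}\label{trop}
f_l+f_m\geq0,\qquad f_l\leq\max\{f_m,f_n\}.
\end{equation}

{\it Step 2. The limit is the $k$-triple.} Let $f=\max_lf_l$. By \eqref{trop}
this maximum is attained at least twice at each point. Hence
\[
\min\{f+f_l,\,f+f_m\}=f_l+f_m ,
\]
which is subharmonic. By Theorem \ref{EFS} the function
\[
\Theta=f+\min_lf_l=\min_{l\neq m}(f_l+f_m)\geq0
\]
is subharmonic too. By \eqref{lim} we have $\Theta\leq f_++f_-\leq2\Re\tau$,
and $\Theta\leq f_0+f_+\leq C/|\tau|$ for $|\tau|>1$. So $\Theta=0$, which is
condition $(a)$. It follows that $f_m+f_n=2\max\{-f_l,0\}$. The left-hand side
is upper semicontinuous and the right-hand side is lower semicontinuous. Thus
the three sums $f_m+f_n$ are continuous, and so are the functions $f_l$.
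Condition $(b)$ follows from \eqref{lim}. By Proposition \ref{trip} the limit
depends only on $k$.

{\it Step 3. The constant.} Let $|\tau|^2>k+2$. Then $f_0<0$ by \eqref{lim},
so $f_0=-f_\pm$ is harmonic. The function $f_0+\Re\tau$ vanishes on the
imaginary axis and at infinity. By reflection it expands in a real series in
the functions $\Re(i^{n-1}\tau^{-n})$, $n\geq1$, and $m_s$ annihilates the terms
with $n\geq2$. Hence
\begin{equation}\label{ck}
c_k:=\lim_{\tau\to+\infty}\tau\big(f_0(\tau)+\tau\big)=m_s[f_0+\Re\tau]
\qquad(s^2>k+2).
\end{equation}
The first inequality in \eqref{lim} and $f_\pm=-f_0$ give
$f_0+\Re\tau\geq|q|$. So $c_k>0$. By \eqref{c2}, $c_2=3/2$.

{\it Step 4. The energy.} Fix $s$ with $s^2>k+2$. Formula \eqref{en} and the
second inequality in \eqref{car}, with the radius $rs$, give
\[
E(X,\eta)-E(X,0)=-2\Gamma(X,\eta)\leq r\nu\,m_s[f_0^\eta+\Re\tau].
\]
By Fatou's lemma, $\limsup E(X,\eta)/(r\nu)\leq c_k$.

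Next, by the definition of $d$ and by \eqref{Phi},
\[
|d(\eta)|\leq e^{-X\Re\z/2}\|w(X,\eta)\|\leq
Ce^{-X\Re\z/2}\max_\pm e^{\mp\eta\Re\om}\|\Phi_\pm\| .
\]
Thus, on $|\tau|=s$,
\[
\limsup\nu^{-1}\log|d(\eta)|\leq\max_\pm(f_\pm\mp q)-\Re\tau
=|q|-(f_0+\Re\tau).
\]
Since $|d|\leq1$, the first inequality in \eqref{car} and Fatou's lemma give
\[
\liminf E(X,\eta)/(r\nu)\geq c_k-m_s[\,|q|\,].
\]
The last term is $O(s^{1-k})$ and tends to zero as $s\to\infty$. Therefore
\[
E(X,\eta)\sim c_kr\nu=c_k(\vk\eta)^{2/(k+1)}(X/2)^{(k-1)/(k+1)} .
\]
This proves \eqref{k2} and completes the proof of Theorem \ref{main}.
\end{proof}

\subsection{Unbounded solutions of the sine-Gordon equation}
In \eqref{sge} let $h_1$ be absolutely continuous with a locally
square-integrable derivative, let $h_2$ be continuous, and let
$h_1(0)=h_2(0)$. The solution of \eqref{sys} with the corresponding real data
is real, and $\psi=h_2-\int_0^\xi v$ solves \eqref{sge}. Assume that
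$e^{2ih_2}$ is $T$-periodic, and denote its mean value by $\beta$. If
$\beta=0$, then the plane curve $\eta\mapsto\int_0^\eta e^{2ih_2}dt$,
$0\leq\eta\leq T$, is closed. Denote its signed area by $\cal A$.

\begin{Cy}\label{SG}
$(i)$ If $\beta<0$, then $\psi_\xi$ approaches, in each $L^2(0,X)$, a periodic
function which does not depend on $h_1$.

$(ii)$ If $\beta>0$, then $\psi_\xi$ is bounded in $\cal D$ for exactly one
initial value. If $h_1$ differs from it somewhere on $[0,X]$, then
$\int_0^X\psi_\xi^2d\xi\sim4\beta\eta$.

$(iii)$ If $\beta$ is not real, then
$\int_0^X\psi_\xi^2d\xi\sim2(|\beta|+\Re\beta)\eta$ for all $h_1$ and $X>0$.

$(iv)$ If $\beta=0$ and ${\cal A}\neq0$, then for all $h_1$ and $X>0$
\[
\int_0^X\psi_\xi^2d\xi\sim3\big(4X{\cal A}^2\eta^2/T^2\big)^{1/3}.
\]
\end{Cy}
\begin{proof}
Put $\sigma_1=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. If
$\beta\neq0$, then $k=1$ and $H=2(j\Re\beta+\sigma_1\Im\beta)$. For real
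$\beta$ the solution of \eqref{lax} has real Taylor coefficients, so $v_*$ is
real. If $\beta=0$, then the coefficient of $\mu^2$ in $\M$ is
\[
2\int_0^T\Big[S_0(t),\int_0^tS_0(t')dt'\Big]dt=4{\cal A}\,[j,\sigma_1].
\]
For ${\cal A}\neq0$ this gives $k=2$, $\vk=8|{\cal A}|/T$, and a nondiagonal
$H$. Apply Theorem \ref{main}.
\end{proof}

\begin{Ee}
For $h_2\equiv0$ we have $\beta=1$, and the bounded solution is $\psi\equiv0$.
So $\int_0^X\psi_\xi^2d\xi\sim4\eta$ whenever $h_1\not\equiv0$ on $[0,X]$. For
$h_2(\eta)=\eta$ we have $T=\pi$, $\beta=0$, and ${\cal A}=\pi/4$, which gives
the law $\frac32(2X\eta^2)^{1/3}$.
\end{Ee}

\begin{Ee}
Let $h_2=\alpha\sin\eta$. Then $\beta=J_0(2\alpha)$, where $J_0$ is the Bessel
function. As $\alpha$ grows, cases $(ii)$ and $(i)$ of Corollary \ref{SG}
alternate. At a zero of $J_0(2\alpha)$ the matrix $\M=(jR(0,\pi))^2$ commutes
with $jR(0,\pi)=j+O(\mu)$, so $H=\pm\vk j$. Since $i^{k-1}H$ is real, $k$ is odd
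and $k\geq3$. Thus exactly one solution is bounded, and the others obey
\eqref{k2}.
\end{Ee}

\begin{Pn}
For every $k\geq1$ there is a smooth periodic $h_2$ such that $S_0$ has order
$k$. So all the exponents $2/(k+1)$ occur for SGE.
\end{Pn}
\begin{proof}
We compute modulo $\mu^{k+1}$. Let $\cal G$ be the connected nilpotent Lie group
whose real Lie algebra is generated by $\mu j$ and $\mu\sigma_1$. It contains
all monodromy matrices of SGE and the element
$\M_k=I_2+\mu^k({\rm ad}\,j)^{k-1}\sigma_1\neq I_2$. By the orbit theorem
\cite{Su}, some map
\[
(t_1,\dots,t_n)\mapsto e^{2\mu t_1S_1}\cdots e^{2\mu t_nS_n}\in{\cal G},
\qquad S_1,\dots,S_n\in\{\pm j,\pm\sigma_1\},
\]
is a submersion at some point. Moving the point slightly, appending factors,
and changing signs, we may assume that its coordinates are positive and that
its image is $\M_k$. The product is the monodromy matrix of a periodic step
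function $h_2$ with values in $\{0,\pm\pi/4,\pi/2\}$. Convolution of $h_2$ with
a narrow smooth kernel replaces the map by a continuous map into $\cal G$,
which is uniformly close to it near that point. By Brouwer's theorem the new
map still takes the value $\M_k$. The resulting $S_0$ has order $k$ and is not
absorbing.
\end{proof}

\end{document}
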